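\documentclass[]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lik}{\mathcal{L}}
\newcommand{\Rmin}{R_{\min}}
\newcommand{\Rmax}{R_{\max}}

\title{Estimation of linear Poisson arrival processes\\ at the Cram\'er-Rao bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum likelihood estimate of the $N$ coefficients of a Poisson intensity that is linear in a known basis. Moore and Davenport bounded its Euclidean error, losing factors that depend on the dynamic range of the intensity and on the conditioning of the basis. We prove a finite-sample bound whose leading term is the Cram\'er-Rao bound itself. The remainder is of order $\sqrt{Nh^3}+Nh^{7/2}$, where $h$ is a leverage parameter, and this order is optimal. For balanced bases, every linear functional is therefore estimated efficiently once the expected number of events is much larger than $N^{4/3}$, and the exponent cannot be lowered. A reweighted estimator avoids the remainder. We also give a bound that needs no lower bound on the intensity and settles the conjecture of Moore and Davenport on deterministic regularization.
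\end{abstract}

\section{Introduction}

Photon counters, mass spectrometers and many other instruments report only the coordinates of random events. The basis in which their intensity is expanded is usually imposed by the physics, and it is often badly conditioned. A useful error bound should then reflect the whole spectrum of the basis.

We work in the model of Moore and Davenport~\cite{MD}. The events $\tau=\{\tau_m\}_{m=1}^M$ form a Poisson process on $\mathbb{T}$ with intensity $R=R_{\bar x}\ge0$, where
\[
R_x(t)=g(t)+x^T\gamma(t).
\]
The integrable functions $g$ and $\gamma=(\gamma_1,\dots,\gamma_N)^T$ are known, and $\bar x\in\mathbb{R}^N$ is to be estimated. Write $\overline M=\int R$, $\Gamma=\int\gamma\gamma^T$ and $\|\gamma\|_{2,\infty}=\sup_t\|\gamma(t)\|_2$. We denote the smallest eigenvalue by $\sigma(\cdot)$, and positive absolute constants by $c$ and $C$.

The main theorem of~\cite{MD} assumes that the nonzero values of $R$ lie in $[\Rmin,\Rmax]$, with $\Rmin>2\zeta\|\gamma\|_{2,\infty}^2/\sigma(\Gamma)$. It states that, with probability at least $1-(2N+1)e^{-\zeta}$, every $\widehat x$ that has $0\le R_{\widehat x}\le\Rmax$ and is at least as likely as $\bar x$ obeys
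\begin{equation}\label{eq:MD}
\|\widehat x-\bar x\|_2\le C\,\frac{\sqrt{\zeta\Tr(\Gamma)}}{\sigma(\Gamma)}\,\frac{\Rmax}{\sqrt{\Rmin}}.
\end{equation}
The natural benchmark is the Cram\'er-Rao bound $\sqrt{\Tr(\I^{-1})}\le\sqrt{\Rmax\Tr(\Gamma^{-1})}$, where $\I=\int\gamma\gamma^T/R$ is the Fisher information. As noted in~\cite{MD}, the bound~\eqref{eq:MD} falls short of it when the dynamic range is large or the basis is poorly conditioned.

\subsection{Main contribution}

We determine how far the maximum likelihood estimate (MLE) can be from this benchmark. The answer depends on the \emph{leverage}
\begin{equation}\label{eq:lev}
\sup_{t\in\mathbb{T}}\frac{\gamma(t)^T\I^{-1}\gamma(t)}{R(t)^2},
\end{equation}
which does not change under an invertible change of basis. If the leverage is at most $h\lesssim1/\log N$, Theorem~\ref{thm:main} gives
\[
\|\widehat x-\bar x\|_2\le(1+Ch)\sqrt{\Tr(\I^{-1})}+C\,\frac{\sqrt\zeta+B_{N,h}}{\sqrt{\sigma(\I)}},
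\qquad B_{N,h}=\sqrt{Nh^3}+Nh^{7/2},
\]
under a mild condition on the constraint set. Theorem~\ref{thm:lower} shows that $B_{N,h}$ is attained for every prescribed Fisher information. So the MLE does not always achieve the Cram\'er-Rao bound, and the threshold is $Nh^3\asymp1$.

Two further results complete the picture. Theorem~\ref{thm:free} improves~\eqref{eq:MD} with no assumption on $\Rmin$ or $h$, and covers the regularized estimate for which~\cite{MD} conjectured a guarantee. Theorem~\ref{thm:wls} gives an estimator that attains the Cram\'er-Rao bound with no term like $B_{N,h}$.

\subsection{Related work}

The analysis of~\cite{MD} builds on that of Rohban et al.~\cite{RMS} for binned counts. Awasthi et al.~\cite{ADSS} compare maximum likelihood with least squares in Poisson regression, with a sharper analysis in dimension one. Lerasle and Roche~\cite{LR} treat the exponential link with Gaussian design. General finite-sample theory~\cite{Sp,OB} bounds the error in the Fisher norm. Such a bound yields $\sqrt{N/\sigma(\I)}$ in the Euclidean norm, which can exceed $\sqrt{\Tr(\I^{-1})}$ by a factor close to $\sqrt N$.

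To do better one must control the error in each direction, and the obstacle is bias. For general likelihood and $Z$-estimators this takes a sample size much larger than $N^2$~\cite{Po,LSMDW}. Lin et al.~\cite{LSMDW} reach $N^{3/2}$ after a jackknife correction, and Mammen~\cite{Ma} treats robust linear regression. It is classical that in fixed dimension the first-order bias of the MLE vanishes in linear models such as ours~\cite{Am,CM}. Our work is to prove a dimension-free form of this cancellation and to find the exact size of what remains. We do so by adding one event at a time, in the spirit of the leave-one-out method~\cite{EK}.

Theorem~\ref{thm:free} is closer to existing theory. Baraud and Birg\'e~\cite{BB} obtain Hellinger bounds, with a logarithmic loss, for the MLE on convex density models. Compton et al.~\cite{CLMQZ} remove the logarithm for mixtures, using a test-based estimator. Our proof combines their volume comparison for convex Hellinger balls with the averaging of likelihood ratios used in~\cite{Zh}.

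\subsection{Organization of the paper}

Section~\ref{sec:rec} states the guarantees and compares them with~\eqref{eq:MD}. Section~\ref{sec:opt} gives the lower bounds and the reweighted estimator. Section~\ref{sec:conc} lists what remains open. The proofs are in the appendices.

\section{Recovery guarantees}\label{sec:rec}

\subsection{Maximum likelihood estimation}

The negative log-likelihood is
\[
\Lik(\tau|x)=\int_{\mathbb{T}}R_x(t)\,dt-\sum_{m}\log R_x(\tau_m),
\]
taken to be $+\infty$ if some $R_x(\tau_m)\le0$. An \emph{MLE over $\mathcal X$} is a minimizer of $\Lik$ over $\mathcal X$. The usual choices are $\mathbb{R}^N$, which enforces positivity only at the events, and $\mathcal R=\{x:R_x\ge0\text{ on }\mathbb{T}\}$.

A constraint that passes close to $\bar x$ creates a bias of its own, so we need the following notion. A closed set $\mathcal X$ is \emph{$J$-admissible} if there are fixed points $t_1,\dots,t_J$ such that
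\[
\mathcal X\supseteq\{x:|R_x(t_j)-R(t_j)|\le R(t_j)/4\text{ for all }j\}.
\]
The set $\mathbb{R}^N$ is $1$-admissible, and Section~\ref{sec:X} treats $\mathcal R$. Whenever the leverage appears, we assume that $R>0$ and that $\I$ is finite and invertible. We do not assume that $R$ is bounded above or away from zero unless we say so.

\subsection{Parameter estimation error bound}

\begin{theorem}\label{thm:main}
Let the leverage~\eqref{eq:lev} be at most $h$, let $\mathcal X$ be $J$-admissible, and let $\zeta\ge1$ satisfy
\begin{equation}\label{eq:hyp}
h\,(\zeta+\log(NJ))\le c.
\end{equation}
With probability at least $1-e^{-\zeta}$, an MLE over $\mathcal X$ exists and every such $\widehat x$ satisfies
\begin{equation}\label{eq:main}
\|\widehat x-\bar x\|_2\le(1+Ch)\sqrt{\Tr(\I^{-1})}+C\,\frac{\sqrt\zeta+\sqrt{Nh^3}+Nh^{7/2}}{\sqrt{\sigma(\I)}}.
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:main}, compares $\widehat x$ with an exactly unbiased oracle estimate. The oracle minimizes a modified likelihood plus a fixed linear term. We show that it concentrates in every direction, and that the linear term needed to make it unbiased is small. The same proof gives a limit law.

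\begin{corollary}\label{cor:clt}
Consider a sequence of models and $J$-admissible sets with $Nh^3\to0$ and $h\log J\to0$. For any nonzero deterministic vectors $a$, the ratio $a^T(\widehat x-\bar x)/\sqrt{a^T\I^{-1}a}$ converges in law to a standard normal variable.
\end{corollary}

\subsection{Guarantees for counting processes}

Suppose that we observe independent counts $y\sim\text{Poisson}(g+A\bar x)$ in $M_0$ bins, where $A$ has full column rank. This is the arrival model with functions that are constant on $M_0$ unit intervals, so $\mathcal R$ is $M_0$-admissible. A bin with row $a_m^T$ and mean $\mu_m$ has $\I\succeq a_ma_m^T/\mu_m$, hence $a_m^T\I^{-1}a_m\le\mu_m$. We can therefore take $h=1/\min_m\mu_m$.

\begin{corollary}\label{cor:count}
Let $\zeta\ge1$, and let every bin have mean at least $\Rmin\ge C(\zeta+\log M_0+N^{1/3})$. With probability at least $1-e^{-\zeta}$, the MLE over $\mathcal R$ satisfies
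\[
\|\widehat x-\bar x\|_2\le(1+C/\Rmin)\sqrt{\Tr(\I^{-1})}+C\sqrt{\zeta/\sigma(\I)}.
\]
\end{corollary}
Nothing is assumed here about the dynamic range or the conditioning of $A$.

\subsection{Low intensities and regularization}

For $\beta>0$ and $\mathbb{T}$ of finite volume, \cite{MD} proposed the regularized criterion
\[
\Lik_\beta(\tau|x)=\int R_x\,dt-\sum_m\log(\beta+R_x(\tau_m))-\beta\int\log(\beta+R_x)\,dt.
\]
They conjectured that $\beta=\Rmax$ removes the dynamic range from~\eqref{eq:MD}, and suggested that no regularization might be needed at all. Both statements hold. Put $\Lik_0=\Lik$.

\begin{theorem}\label{thm:free}
Let $0\le R\le\Rmax$, let $\Gamma$ be invertible, and fix $\beta\ge0$ and $\zeta>0$. With probability at least $1-2e^{-\zeta}$, every $\widehat x$ with $0\le R_{\widehat x}\le\Rmax$ and $\Lik_\beta(\tau|\widehat x)\le\Lik_\beta(\tau|\bar x)$ satisfies
\[
\|\widehat x-\bar x\|_2\le C\sqrt{\frac{\Rmax\,(N+\zeta)}{\sigma(\Gamma)}}.
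\]
\end{theorem}
The proof is in Appendix~\ref{app:free}.

\subsection{Practical considerations}

\subsubsection{Choosing $\mathcal X$}\label{sec:X}

Put $\phi=\I^{-1/2}\gamma/R$. If $\sup_t|\phi(t)^Tz|\le2\max_j|\phi(t_j)^Tz|$ for all $z$, then both $\mathcal R$ and $\{x:0\le R_x\le2\Rmax\}$ are $J$-admissible. Since $\sup_t|\phi(t)^Tz|\ge\|z\|_2\,\overline M^{-1/2}$, this holds when $\phi$ is $K$-Lipschitz and the $t_j$ form a net of radius $(2K\overline M^{1/2})^{-1}$. On a bounded interval, admissibility then costs only a logarithm in~\eqref{eq:hyp}. Without smoothness one can always take $J=5^N$, by choosing a $\frac12$-net of $\{\phi(t)\}$ in the norm dual to $\sup_t|\phi(t)^Tz|$.

\subsubsection{Sample complexity}

Integrating the ratio in~\eqref{eq:lev} against $R$ shows that $h\ge N/\overline M$. Call the model \emph{balanced} if we can take $h\asymp N/\overline M$. An example is any invertible transform of the Fourier basis, with bounded dynamic range. For a balanced model, \eqref{eq:hyp} asks for $\overline M\gtrsim N(\zeta+\log(NJ))$ events, and Corollary~\ref{cor:clt} asks for $\overline M\gg N^{4/3}+N\log J$.

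\subsection{Comparison to existing results}

Since $\Tr(\Gamma)\ge N\sigma(\Gamma)$, Theorem~\ref{thm:free} implies~\eqref{eq:MD} without its hypothesis on $\Rmin$. That hypothesis is not invariant under a change of basis. When it holds in the following form, and the fitted intensity is bounded as in~\cite{MD}, no condition on $Nh^3$ is needed.

\begin{corollary}\label{cor:MD}
Let $\Rmin\le R\le\Rmax$, and put $Q=\Rmax/\Rmin$ and $\kappa=Q\|\gamma\|_{2,\infty}^2/(\Rmin\sigma(\Gamma))$. Let $\mathcal X\subseteq\{x:R_x\le2\Rmax\}$ be $J$-admissible, and let $\zeta\ge1$ satisfy $\kappa(\zeta+\log(NJ))\le c$. With probability at least $1-e^{-\zeta}$, every MLE over $\mathcal X$ satisfies
\[
\|\widehat x-\bar x\|_2\le(1+C\kappa+CQ\kappa^{3/2})\sqrt{\Tr(\I^{-1})}+C\sqrt{\zeta/\sigma(\I)}.
\]
\end{corollary}

For example, let $R$ be constant and let $\Gamma$ have eigenvalues $1,\dots,1,1/N$. Then~\eqref{eq:MD} is of order $N^{3/2}\sqrt{\zeta R}$, whereas Corollary~\ref{cor:MD} gives order $\sqrt{\zeta NR}$.

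\section{Optimality}\label{sec:opt}

\subsection{Examples attaining the bounds}

\begin{theorem}\label{thm:lower}
Let $\I_0$ be any positive definite $N\times N$ matrix.

(a) Suppose that $h\log(eN)\le c$ and $Nh^3\ge C$. There is a model with $2N+1$ bins, constant $R$, Fisher information $\I_0$ and leverage at most $h$ in which, with probability at least $1/2$, the MLEs over $\mathbb{R}^N$ and over $\mathcal R$ coincide and satisfy
\[
\|\widehat x-\bar x\|_2\ge c\,\frac{\sqrt{Nh^3}+Nh^{7/2}}{\sqrt{\sigma(\I_0)}}.
\]

(b) There is a model with constant $R$, Fisher information $\I_0$ and leverage at most $C/N$ in which, with probability at least $1/5$, the MLE over $\mathcal R$ satisfies $R_{\widehat x}\le CR$ and $\|\widehat x-\bar x\|_2\ge c\sqrt{N/\sigma(\I_0)}$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. When $Nh^3\le C$, the term $B_{N,h}$ is absorbed by $\sqrt\zeta$. Part~(a) therefore shows that the remainder in~\eqref{eq:main} is optimal over the whole range of Theorem~\ref{thm:main}. The model in~(a) is balanced and its bins have means of order $1/h$. Taking $\Tr(\I_0^{-1})\le2/\sigma(\I_0)$, we see that the exponents $4/3$ and $1/3$ above cannot be lowered.

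Taking $\I_0$ proportional to the identity gives an error larger than~\eqref{eq:MD} when $Nh^7\gg\log N$. So the upper constraint on $R_{\widehat x}$, which~\cite{MD} expected to matter little, cannot be dropped from their theorem.

Part~(b) shows that Theorem~\ref{thm:free} is sharp in $N$, $\Rmax$ and $\sigma(\Gamma)$, even for the exact MLE. It also shows that admissibility cannot be dropped from Theorem~\ref{thm:main}.

Finally, the term $\log N$ in~\eqref{eq:hyp} is needed for $\mathcal X=\mathbb{R}^N$. If $A=I$ and every bin has mean $1/h\le\frac12\log N$, then some bin is empty with probability at least $1-e^{-\sqrt N}$, and $\Lik$ is unbounded below.

\subsection{Cram\'er-Rao lower bound}

An unbiased estimate has covariance at least $\I^{-1}$. This can essentially be attained far below the threshold for the MLE.

\begin{theorem}\label{thm:wls}
Suppose that bounds $0<\Rmin\le R\le\Rmax$ are known and that the leverage is at most $h$. Let $0<\varepsilon\le1/10$ and $\zeta\ge1$ satisfy $h(\zeta+\log(N/\varepsilon))\le c\varepsilon^3$. There are an explicit randomized estimator $\widetilde x$ and an event of probability at least $1-e^{-\zeta}$, conditionally on which $\widetilde x$ has mean $\bar x$ and covariance at most $(1+C\varepsilon)\I^{-1}$.
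\end{theorem}

The estimator, given in Appendix~\ref{app:wls}, runs weighted least squares on independent thinnings of the data. The ratio $\Rmax/\Rmin$ affects only the number of rounds.

\section{Conclusions}\label{sec:conc}

Under~\eqref{eq:hyp}, the worst-case excess error of the MLE over the Cram\'er-Rao bound and its Gaussian fluctuation is of order $B_{N,h}/\sqrt{\sigma(\I)}$. We have not determined the exact dependence on $h$ for the MLE over $\mathcal R$ when $1/\log N\lesssim h\ll1$, where only Theorem~\ref{thm:free} applies. We have not optimized constants, nor treated misspecified models or $\ell_1$ constraints.

\appendix
\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{app:main}

\paragraph{Notation.}
In the appendices $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $u$ is a unit vector. Let $\eta$ be the counting measure of $\tau$, and put $d\Lambda=R\,dt$ and $\phi=\I^{-1/2}\gamma/R$. Then
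\[
\int\phi\phi^Td\Lambda=I,\qquad\int|\phi|^2d\Lambda=N,\qquad|\phi|^2\le h.
\]
Put $Z=\int\phi\,d(\eta-\Lambda)$, $G=\int\phi\phi^Td\eta$ and $\rho(v)=v-\log(1+v)$. For $x=\bar x+\I^{-1/2}z$ we have $R_x=R(1+\phi^Tz)$ and
\[
F(z):=\Lik(\tau|x)-\Lik(\tau|\bar x)=-Z^Tz+\int\rho(\phi^Tz)\,d\eta.
\]

Let $\ell=c_1/h$. The absolute constant $c_1$ is fixed in Appendix~\ref{app:conc}, where it need only be small compared with constants that do not depend on it. The constant $c$ in~\eqref{eq:hyp} is chosen last. A quantity is \emph{negligible} if it is at most $C(N/h)^Ce^{-c'/h}$, with absolute constants $C,c'>0$ that do not depend on $c$. By~\eqref{eq:hyp}, each negligible quantity below is at most $\min(h^3,e^{-\zeta}/J)$.

\paragraph{Standard tools.}
Let $\eta+[t]$ be $\eta$ with an event added at $t$, and let $D_tf=f(\eta+[t])-f(\eta)$. We use the Mecke formula and the Poincar\'e inequality~\cite{LP},
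\[
\E\int f(t,\eta)\,d\eta(t)=\int\E f(t,\eta+[t])\,d\Lambda(t),\qquad \Var f\le\E\int(D_tf)^2d\Lambda,
\]
and Wu's inequality~\cite{Wu},
\[
\Ent(e^f)\le\E\Big[e^f\int\Phi(D_tf)\,d\Lambda\Big],\qquad\Phi(s)=se^s-e^s+1\le\tfrac12s^2e^{\max(s,0)}.
\]
Here $\Ent(Y)=\E[Y\log Y]-\E Y\log\E Y$. By Herbst's argument~\cite{BLM}, if $\Ent(e^{\lambda f})\le K\lambda^2\E e^{\lambda f}$ on an interval containing $0$, then $\E e^{\lambda(f-\E f)}\le e^{K\lambda^2}$ on that interval.

The matrix Chernoff inequality~\cite{Tropp}, passed to the Poisson limit as in~\cite{MD}, shows that for a process of intensity $s\Lambda$ the bounds $\frac s2I\preceq G\preceq2sI$ fail with probability at most $2Ne^{-s/(8h)}$. The formula $\log\E e^{\int f\,d\eta}=\int(e^f-1)\,d\Lambda$ and a $\frac12$-net of the sphere give
\begin{equation}\label{eq:Z}
\E e^{\lambda u^TZ}\le e^{C\lambda^2}\quad(|\lambda|\le40h^{-1/2}),\qquad\E e^{20|Z|/\sqrt h}\le5^Ne^{C/h}.
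\end{equation}
These bounds also hold for a process of intensity $\Lambda/2$.

\paragraph{The oracle.}
Fix a smooth function $r$ with $r=\rho$ on $[-\frac14,\frac14]$, with $\frac12\le r''\le2$, and with $r''=1$ outside a bounded set. Uniformly on $\mathbb{R}$,
\[
r'(v)=v+O(v^2),\qquad r'(v)=v-v^2+v^3+O(v^4),\qquad r''(v)=1-2v+O(v^2).
\]
Put $p(v)=e^{-\ell}\ell^{-2}(\cosh\ell v-1)$ and $\alpha=\max(\frac14-\sigma(G),0)$, and define
\[
\widetilde F(z)=-Z^Tz+\int r(\phi^Tz)\,d\eta+\int p(\phi^Tz)\,d\Lambda+\frac\alpha2|z|^2.
\]
Its Hessian is at least $G/2+\alpha I\succeq I/8$. So its convex conjugate is differentiable, with $\widetilde F^*(w)\le4|Z+w|^2$ and $|\nabla\widetilde F^*(w)|\le8|Z+w|$.

Since $\E\widetilde F(z)\le2$ for $|z|\le1$, we have $\E\widetilde F^*(w)\ge|w|-2$. Also $\E\widetilde F^*(0)\le4N$. Hence $\E\widetilde F^*$ has a deterministic minimizer $w$, and $|w|\le4N+2$. Define $\delta=\nabla\widetilde F^*(w)$, the minimizer of $\widetilde F(z)-w^Tz$. Differentiating under the expectation gives
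\[
\E\delta=0.
\]
Write
\[
U=|Z+w|,\qquad d_t=D_t\delta,\qquad v_t=\phi(t)^T\delta,\qquad v_t^+=\phi(t)^T(\delta+d_t),
\]
\[
H_r=\int\phi\phi^Tr''(v)\,d\eta,\qquad H_p=\int\phi\phi^Tp''(v)\,d\Lambda,\qquad H=H_r+H_p.
\]
The stationarity equation is
\begin{equation}\label{eq:stat}
\int\phi\,r'(v)\,d\eta+\xi=Z+w,\qquad\xi=\int\phi\,p'(v)\,d\Lambda+\alpha\delta.
\end{equation}
Adding an event at $t$ changes the gradient of the objective at $\delta$ by $(r'(v_t)-1)\phi(t)+(D_t\alpha)\delta$, and $|D_t\alpha|\le|\phi(t)|^2$. Strong convexity and comparison with $z=0$ thus give the crude bounds
\begin{equation}\label{eq:crude}
|\delta|\le8U,\qquad|d_t|\le C|\phi(t)|(1+U),\qquad\int p(v)\,d\Lambda\le8U^2.
\end{equation}
Each fixed moment of $U$ and of $\Tr G$ is at most polynomial in $N/h$. By the Cauchy-Schwarz inequality, a polynomial in these variables has negligible expectation over any event of negligible probability. We use this repeatedly.

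Three lemmas describe the oracle and the growth of the likelihood. Let
\[
\mathcal E=\{\tfrac12I\preceq G\preceq2I,\ \Tr H_p\le e^{-\ell/4}\}.
\]

\begin{lemma}\label{lem:conc}
There is an event $\mathcal G$, with $\Pb(\mathcal G^c)$ negligible, such that
\begin{equation}\label{eq:mgf}
\E\big[1_{\mathcal G}\,e^{\lambda(f-\E f)}\big]\le Ce^{C\lambda^2}\qquad(|\lambda|\le h^{-1/2})
\end{equation}
for $f=u^T\delta$, and for $f=(|L\delta|^2+h\|L\|_F^2)^{1/2}$ with $L$ a fixed matrix and $\|L\|=1$. Moreover $\Pb(\mathcal E^c)$ and $\Pb(|v_t|>\frac14)$ are negligible, and $\Pb(|v_t^+|>\frac14)$ is at most $|\phi(t)|^2$ times a negligible quantity, uniformly in $t$.
\end{lemma}
The proof is in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:bias}
We have $\E(u^T(\delta-Z))^2\le Ch$ and $|\E(u^T\delta)^2-1|\le Ch$. The function $a(t)=\E r'(v_t^+)$ satisfies $|a(t)|\le Ch|\phi(t)|^2$.
\end{lemma}
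The proof is in Appendix~\ref{app:bias}.

\begin{lemma}\label{lem:growth}
Let $\psi(s)=\sqrt{1+s^2}-1$ and $\Psi(y)=\int\psi(\phi^Ty)\,d\eta$. With probability at least $1-e^{-\zeta}$,
\[
\int|\phi|\,|\phi^Ty|\,d\Lambda\le C\,(\Psi(y)+N+\zeta)\qquad\text{for all }y\in\mathbb{R}^N.
\]
\end{lemma}
The proof is in Appendix~\ref{app:growth}.

\paragraph{Proof of Theorem~\ref{thm:main}.}
Since $|p'(v)|\le|v|p''(v)$, on $\mathcal E$ we have $|\xi|\le\Tr(H_p)|\delta|$. In general, \eqref{eq:stat} gives $|\xi|\le U+2\Tr(G)|\delta|$. Hence $\E|\xi|$ is negligible. Taking expectations in~\eqref{eq:stat} with the Mecke formula gives
\[
w=\int\phi\,a\,d\Lambda+\E\xi.
\]
By the Mecke formula and Lemma~\ref{lem:conc}, the expected number of events with $|v_{\tau_m}|>\frac14$ is negligible. So, with probability at least $1-Ce^{-\zeta}$, all of the following hold: the event $\mathcal E$, the conclusion of Lemma~\ref{lem:growth}, the bound $|\xi|\le h^3$, and the bound $|v_t|\le\frac14$ at all events and at $t_1,\dots,t_J$. In that case $\bar x+\I^{-1/2}\delta\in\mathcal X$ and $\nabla F(\delta)=w-\xi$.

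Let $y$ satisfy $F(\delta+y)\le F(\delta)$. We have the identity
\[
F(\delta+y)-F(\delta)=\nabla F(\delta)^Ty+\int\rho\Big(\frac{\phi^Ty}{1+v}\Big)d\eta,
\]
and $\rho(s)\ge s^2/(2+2|s|)\ge\psi(s)/2$. Lemma~\ref{lem:bias} then gives
\begin{equation}\label{eq:basic}
\Psi(y)\le Ch\int|\phi|^2|\phi^Ty|\,d\Lambda+Ch^3|y|.
\end{equation}
From $\psi(s)\ge s^2/(2+|s|)$ and $G\succeq I/2$ we get $\Psi(y)\ge|y|^2/(4+2\sqrt h|y|)$, so
\begin{equation}\label{eq:y}
|y|\le C\big(\sqrt{\Psi(y)}+\sqrt h\,\Psi(y)\big)\le C(1+\Psi(y)).
\end{equation}
For $0<s\le1$ we have $\Psi(y/s)\le\Psi(y)/s^2$. Apply Lemma~\ref{lem:growth} to $y/s$ and use $|\phi|\le\sqrt h$ in~\eqref{eq:basic}:
\[
\Psi(y)\le Ch^{3/2}\big(\Psi(y)/s+s(N+\zeta)\big)+Ch^3(1+\Psi(y)).
\]
Taking $s$ to be a large constant times $h^{3/2}$ yields $\Psi(y)\le Ch^3(N+\zeta)$. As $h\zeta\le1$, \eqref{eq:y} gives
\begin{equation}\label{eq:close}
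|y|\le C(B_{N,h}+h).
\end{equation}
The sublevel set $\{F\le F(\delta)\}$ is thus compact, so an MLE exists. Every MLE has the form $\widehat x=\bar x+\I^{-1/2}(\delta+y)$ with $y$ as in~\eqref{eq:close}.

Now take $L=\sqrt{\sigma(\I)}\,\I^{-1/2}$ in Lemma~\ref{lem:conc}. Lemma~\ref{lem:bias} gives $\E f\le(\E f^2)^{1/2}\le(1+Ch)\|L\|_F$. Markov's inequality with $\lambda=\sqrt\zeta$ shows that, with probability at least $1-Ce^{-\zeta}$,
\[
|\I^{-1/2}\delta|\le(1+Ch)\sqrt{\Tr(\I^{-1})}+C\sqrt{\zeta/\sigma(\I)}.
\]
Combining this with~\eqref{eq:close}, and replacing $\zeta$ by a constant multiple of itself, proves the theorem.

\paragraph{Proof of Corollary~\ref{cor:clt}.}
The ratio equals $u^TZ+u^T(\delta-Z)+u^Ty$ for a deterministic $u$. The last two terms tend to zero in probability, by Lemma~\ref{lem:bias} and by~\eqref{eq:close} with $\zeta=h^{-1/2}$. The first has mean zero and variance one, and its cumulant of order $k\ge3$ is at most $h^{(k-2)/2}$ in absolute value. It is therefore asymptotically standard normal.

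\paragraph{Proof of Corollary~\ref{cor:MD}.}
Since $\I\succeq\Gamma/\Rmax$, we have $|\gamma|^2/R^2\le\kappa\sigma(\I)$, so we may take $h=\kappa$. By the Cauchy-Schwarz inequality,
\[
\int|\phi|^4d\Lambda\le\int\frac{|\gamma|^2}{R^2}\,\frac{\gamma^T\I^{-2}\gamma}{R}\,dt\le\kappa\,\sigma(\I)\Tr(\I^{-1}).
\]
At every event, $0<R_{\widehat x}\le2\Rmax$ forces $|\phi^Ty|\le CQ$. Hence $\Psi(y)\ge c|y|^2/Q$, and~\eqref{eq:basic} gives
\[
|y|\le CQ\Big(\kappa\Big(\int|\phi|^4d\Lambda\Big)^{1/2}+\kappa^3\Big)\le CQ\kappa^{3/2}\sqrt{\sigma(\I)\Tr(\I^{-1})}.
\]
Use this in place of~\eqref{eq:close}.

\subsection{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

\paragraph{The effect of one more event.}
Fix a configuration with $G\succeq I/4$. Then $\alpha=0$ both before and after an event is added, so $H\succeq I/8$ and
\begin{equation}\label{eq:d}
|d_t|\le C|\phi(t)|(1+|v_t|)\qquad\text{for all }t.
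\end{equation}
Let $T=\{t:|v_t|\le2\}$ and $\theta=h+c_1\min(1,8\|H_p\|)$. For $t\in T$, define $\epsilon_t$ by
\begin{equation}\label{eq:exp}
d_t=(1-r'(v_t^+))H^{-1}\phi(t)+\epsilon_t.
\end{equation}
We claim that, for every $u$,
\begin{equation}\label{eq:schur}
|\epsilon_t|\le C\theta|\phi(t)|,\qquad\int_T(u^T\epsilon_t)^2d\Lambda\le C\theta^2,\qquad\int_T(u^Td_t)^2d\Lambda\le C.
\end{equation}
Subtracting the two stationarity equations gives
\[
\int\phi\,[r'(v+\phi^Td_t)-r'(v)]\,d\eta+\int\phi\,[p'(v+\phi^Td_t)-p'(v)]\,d\Lambda=(1-r'(v_t^+))\phi(t).
\]
For $t\in T$ and all $s\in\mathbb{T}$, we have $|\phi(s)^Td_t|\le Ch\le1/\ell$ when $c_1$ is small. In particular $|v_t^+|\le3$. Because $|p'''|\le\ell p''$, both $r''$ and $p''$ change by at most a constant factor over these increments. Taking the inner product with $d_t$ therefore gives $d_t^THd_t\le C|\phi(t)|^2$.

Put $z=H^{-1}u$ and $d\mu=r''(v)\,d\eta+\ell p''(v)\,d\Lambda$. Taylor's theorem gives
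\[
|u^T\epsilon_t|\le C\int|z^T\phi(s)|\,(\phi(s)^Td_t)^2\,d\mu(s).
\]
Here $\int\phi\phi^Td\mu=H_r+\ell H_p\preceq(\theta/h)H$. Also $|z|\le8$ and $z^THz\le8$. Bounding $|z^T\phi|$ by $8\sqrt h$ proves the first claim. The Cauchy-Schwarz inequality gives
\[
(u^T\epsilon_t)^2\le C\theta\int(z^T\phi(s))^2(\phi(s)^Td_t)^2\,d\mu(s).
\]
Let $V=\sup_u\int_T(u^Td_t)^2d\Lambda$, which is finite. Since $\int_T(\phi(s)^Td_t)^2d\Lambda(t)\le hV$, integration over $T$ yields $\int_T(u^T\epsilon_t)^2d\Lambda\le C\theta^2V$. Then~\eqref{eq:exp} gives $V\le C+C\theta^2V$. As $\theta\le h+c_1$ is small, $V\le C$, and~\eqref{eq:schur} follows.

\paragraph{The integrand in Wu's inequality.}
Assume still that $G\succeq I/4$. Both choices of $f$ satisfy $|D_tf|\le|d_t|$ and $\int_T(D_tf)^2d\Lambda\le C$. For the first choice this is~\eqref{eq:schur}. For the second, put $b=\sqrt h\|L\|_F$. The convex function $(|Lz|^2+b^2)^{1/2}$ has gradient of norm at most one and Hessian at most $L^TL/b$. So $|D_tf|\le|u^Td_t|+|Ld_t|^2/b$ for some $u$ that does not depend on $t$. By~\eqref{eq:d} and~\eqref{eq:schur},
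\[
\int_T|Ld_t|^4d\Lambda\le Ch\int_T|Ld_t|^2d\Lambda\le Cb^2,
\]
which gives the assertion.

Let $|\lambda|\le2h^{-1/2}$. By~\eqref{eq:d}, $|\lambda D_tf|\le C(1+|v_t|)$. On $T$ this gives $\Phi(\lambda D_tf)\le C\lambda^2(D_tf)^2$. Off $T$ we have $p(v_t)\ge\frac14\ell^{-2}e^{\ell(|v_t|-1)}$, and since $\ell$ is large,
\[
\Phi(\lambda D_tf)\le\lambda^2e^{C|v_t|}\le\lambda^2e^{-\ell/2}p(v_t).
\]
With~\eqref{eq:crude}, we conclude that
\begin{equation}\label{eq:wu}
\int\Phi(\lambda D_tf)\,d\Lambda\le C\lambda^2(1+e^{-\ell/2}U^2)\qquad\text{whenever }G\succeq I/4.
\end{equation}

\paragraph{Splitting the process.}
Write $\eta=\eta_1+\eta_2$, with independent halves of intensity $\Lambda/2$. Call $\eta_i$ \emph{good} if
\[
\int\phi\phi^Td\eta_i\succeq I/4\qquad\text{and}\qquad\Big|\int\phi\,d(\eta_i-\Lambda/2)\Big|\le N/h.
\]
Let $\mathcal G$ be the event that both halves are good. Then $\Pb(\mathcal G^c)$ is negligible.

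Fix a good $\eta_1$, so that~\eqref{eq:wu} holds for every $\eta_2$. Let $\E_2$ be expectation over $\eta_2$, and let $\E_\lambda$ be its tilt by $e^{\lambda f}$. As $|f|\le8U+\sqrt N$, \eqref{eq:Z} gives
\[
\E_\lambda e^U\le\E_2e^{U+|\lambda f|}\;\E_2e^{|\lambda f|}\le e^{CN/h^2}.
\]
Thus $\E_\lambda U^2\le CN^2/h^4\le e^{\ell/2}$. Wu's inequality and Herbst's argument now give
\[
\E_2e^{\lambda(f-\E_2f)}\le e^{C\lambda^2}\qquad(|\lambda|\le2h^{-1/2}).
\]
The same holds with the halves exchanged.

Take an independent copy $\eta'=\eta_1'+\eta_2'$, with corresponding event $\mathcal G'$, and write
\[
f(\eta)-f(\eta')=[f(\eta_1+\eta_2)-f(\eta_1+\eta_2')]+[f(\eta_1+\eta_2')-f(\eta_1'+\eta_2')].
\]
Apply the Cauchy-Schwarz inequality, conditioning on a good $\eta_1$ for the first bracket and on a good $\eta_2'$ for the second. For $|\lambda|\le h^{-1/2}$ this yields
\[
\E\big[1_{\mathcal G}1_{\mathcal G'}e^{\lambda(f(\eta)-f(\eta'))}\big]\le e^{C\lambda^2}.
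\]
Jensen's inequality in $\eta'$ gives~\eqref{eq:mgf} with $\E[f\,|\,\mathcal G]$ in place of $\E f$. These two means differ negligibly, so~\eqref{eq:mgf} holds.

\paragraph{The remaining assertions.}
Since $\E v_t=0$, \eqref{eq:mgf} shows that $\Pb(|v_t|>\frac18)$ is negligible. By~\eqref{eq:d}, so is $\Pb(|v_t^+|>\frac14)$. The extra factor $|\phi(t)|^2$ comes from
\[
\Pb(|v_t^+|>\tfrac14)\le16\,\E\big[(v_t^+)^21_{|v_t^+|>1/4}\big],\qquad|v_t^+|\le C|\phi(t)|(1+U).
\]
Finally, \eqref{eq:mgf} with $\lambda=\pm\ell|\phi(t)|$ gives
\[
\E[1_{\mathcal G}\Tr H_p]\le CNe^{-\ell+C\ell^2h}\le CNe^{-\ell/2}
\]
when $c_1$ is small. By Markov's inequality and the matrix Chernoff bound, $\Pb(\mathcal E^c)$ is negligible.

\subsection{Proof of Lemma~\ref{lem:bias}}\label{app:bias}

Put $y_t=v_t^+-v_t=\phi(t)^Td_t$. Lemma~\ref{lem:conc}, \eqref{eq:crude} and~\eqref{eq:d} give
\[
\E(u^T\delta)^4\le C,\qquad\E v_t^4\le C|\phi(t)|^4,\qquad\E y_t^4\le C|\phi(t)|^8.
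\]
Since $\E v_t=0$, it follows that
\begin{equation}\label{eq:first}
\E(v_t^+)^2=O(h),\qquad\E r'(v_t^+)=O(h),\qquad\E r''(v_t^+)=1+O(h).
\end{equation}

\paragraph{The inverse Hessian.}
Let $z=H^{-1}u$ on $\mathcal E$, and $z=u$ elsewhere. We show that
\begin{equation}\label{eq:z}
\E|z-u|^2=O(h),\qquad\E\,u^T(z-u)=O(h).
\end{equation}
Decompose
\[
(H-I)u=(G-I)u+\int\phi\,(\phi^Tu)(r''(v)-1)\,d\eta+H_pu.
\]
The first term has second moment $\int|\phi|^2(\phi^Tu)^2d\Lambda\le h$. On $\mathcal E$, the third is negligible, and the squared norm of the second is at most $C\int(\phi^Tu)^2v^2d\eta$. This integral has mean $O(h)$ by the Mecke formula and~\eqref{eq:first}. Thus $\E[1_{\mathcal E}|(H-I)u|^2]=O(h)$, which gives the first part of~\eqref{eq:z}.

On $\mathcal E$ we also have
\[
u^T(z-u)=-u^T(H-I)u+u^T(H-I)H^{-1}(H-I)u.
\]
The second part of~\eqref{eq:z} follows because $\E\,u^TH_ru=\int(\phi^Tu)^2\,\E r''(v_t^+)\,d\Lambda=1+O(h)$.

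\paragraph{The covariance.}
On $\mathcal E\cap\{|v_t|\le2\}$, the bounds~\eqref{eq:schur} hold with $\theta\le2h$. Writing $\phi=\phi(t)$, equation~\eqref{eq:exp} reads
\begin{equation}\label{eq:four}
u^T(d_t-\phi)=(z-u)^T\phi-r'(v_t^+)\,u^T\phi-r'(v_t^+)(z-u)^T\phi+u^T\epsilon_t.
\end{equation}
By~\eqref{eq:crude} and Lemma~\ref{lem:conc}, the left side and the first three terms contribute negligibly off this event: their restrictions to its complement have $L^2(\Pb)$ norm at most $|\phi(t)|$ times a negligible quantity. We may therefore insert or remove the event freely.

On this event $|r'(v_t^+)|\le6$. By~\eqref{eq:schur}, \eqref{eq:first} and~\eqref{eq:z}, each of the four terms then has norm $O(\sqrt h)$ in $L^2(\Pb\otimes\Lambda)$. The left side of~\eqref{eq:four} is $D_t[u^T(\delta-Z)]$, so the Poincar\'e inequality gives $\E(u^T(\delta-Z))^2\le Ch$.

By the Mecke formula,
\[
\E[u^TZ\;u^T(\delta-Z)]=\int u^T\phi\;\E[u^T(d_t-\phi)]\,d\Lambda.
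\]
Each term of~\eqref{eq:four} contributes $O(h)$ to this integral. For the first term use~\eqref{eq:z}, for the second use~\eqref{eq:first}, and for the fourth use~\eqref{eq:schur}. The third contributes at most
\[
\big(\E|z-u|^2\big)^{1/2}\Big(\int(u^T\phi)^2\,\E[r'(v_t^+)^2]\,d\Lambda\Big)^{1/2}=O(h).
\]
As $\E(u^TZ)^2=1$, we obtain $\E(u^T\delta)^2=1+O(h)$.

\paragraph{The cancellation.}
Fix $t$ with $\phi=\phi(t)\ne0$, and take $u=\phi/|\phi|$. Multiplying~\eqref{eq:four} by $|\phi|$ gives, on the same event,
\[
y_t-|\phi|^2=|\phi|^2\big[u^T(z-u)-r'(v_t^+)-r'(v_t^+)\,u^T(z-u)+O(h)\big].
\]
Hence $\E y_t=|\phi|^2(1+O(h))$ and $\E(y_t-|\phi|^2)^2\le Ch|\phi|^4$. We have also shown that $\E v_t^2=|\phi|^2(1+O(h))$.

Next, $\E(u^TZ)^3=\int(u^T\phi)^3d\Lambda=O(\sqrt h)$. The variables $u^T\delta$ and $u^TZ$ have bounded fourth moments and differ by $O(\sqrt h)$ in $L^2$. So $\E v_t^3=O(\sqrt h|\phi|^3)$.

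Expand $r'(v_t+y_t)$ to third order and use $\E v_t=0$:
\[
a(t)=(\E y_t-\E v_t^2)-2\,\E[v_t(y_t-|\phi|^2)]+\E v_t^3+O(|\phi|^4).
\]
Each of these terms is $O(h|\phi|^2)$, which proves the lemma.

\subsection{Proof of Lemma~\ref{lem:growth}}\label{app:growth}

Let $k=C_1(N+\zeta)$ with $C_1$ large, and let $S=\{y:\E\Psi(y)=k\}$. Since $\E\Psi(y)\ge|y|^2/(2+\sqrt h|y|)$, this symmetric set is compact and meets every ray from the origin, and $|y|^2\le4k+hk^2$ on it. Put $f=\min_S\Psi$.

The difference of two independent copies of $\eta$ is a Poisson process of intensity $2\Lambda$ with independent uniform signs. The contraction principle~\cite{BLM} says that applying a $1$-Lipschitz function to each term does not increase the expected supremum of such a signed sum. As $\psi$ is $1$-Lipschitz, symmetrization gives
\[
k-\E f\le2\,\E\sup_{y\in S}Z^Ty.
\]
From $\psi(s)\ge\min(s^2,|s|)/3$ we get
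\begin{equation}\label{eq:young}
|bs|\le3\varepsilon\psi(s)+b^2/\varepsilon\qquad(|b|\le\varepsilon).
\end{equation}
Apply this with $\varepsilon=1/100$ to $Z^Ty=\int(\phi^TZ)(\phi^Ty)\,d\Lambda$. For $y\in S$,
\[
Z^Ty\le\frac{3k}{100}+100|Z|^2+|y|\Big(\int(\phi^TZ)^21_{|\phi^TZ|>1/100}\,d\Lambda\Big)^{1/2}.
\]
The last integral has negligible mean by~\eqref{eq:Z}, and $|y|\le Ck$. Hence $\E f\ge3k/4$ when $C_1$ is large.

If $y^*$ attains the minimum defining $f$, then $0\le D_tf\le|\phi(t)^Ty^*|$. So $\int(D_tf)^2d\Lambda\le4k+hk^2$. Wu's inequality and Herbst's argument, applied to $-f$, give
\[
\Pb(f\le k/2)\le\exp\Big(-\frac{k^2}{32(4k+hk^2)}\Big)\le e^{-\zeta}.
\]
Suppose that $f>k/2$, and write $y=sy_0$ with $y_0\in S$ and $s\ge0$. By~\eqref{eq:young} with $\varepsilon=1$,
\[
\int|\phi|\,|\phi^Ty|\,d\Lambda\le s(3k+N)\le4ks.
\]
If $s\le1$, this is at most $4k$. If $s>1$, convexity gives $\Psi(y)\ge sk/2$, so it is at most $8\Psi(y)$. This proves the lemma.

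\section{Proof of Theorem~\ref{thm:free}}\label{app:free}

Translate so that $\bar x=0$, and work on the convex set $K=\{x:0\le R_x\le\Rmax\}$. Put
\[
q=\frac{\beta+R_x}{\beta+R},\qquad\mathsf H^2(x,x')=\int\big(\sqrt{\beta+R_x}-\sqrt{\beta+R_{x'}}\big)^2dt.
\]
The cumulant generating function of $\Lik_\beta(\tau|0)-\Lik_\beta(\tau|x)$ is
\[
\chi(s)=\int\big[R(q^s-1)+s\beta\log q-s(R_x-R)\big]dt,
\]
where the integrand is $-sR_x$ at points with $\beta+R=0$.

Suppose first that $\beta\le\Rmax$, and put $\lambda=\frac12$. Since $s\log q\le q^s-1$, the integrand is at most $(\beta+R)(q^s-1-s(q-1))$. This gives $\chi(\frac12)\le-\frac12\mathsf H^2(x,0)$, and $\chi(-\frac12)\le2\mathsf H^2(x,0)$ when $q\ge\frac12$.

Suppose next that $\beta>\Rmax$, so that $|\log q|\le\Rmax/\beta$. For $|s|\le\beta/\Rmax$,
\[
\chi(s)\le-s\int(\beta+R)(q-1-\log q)\,dt+Cs^2\frac{\Rmax}{\beta}\mathsf H^2(x,0).
\]
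The integral lies between $\mathsf H^2(x,0)$ and $C\mathsf H^2(x,0)$. In this case put $\lambda=c\beta/\Rmax$ with $c$ small.

In both cases let $W(x)=\lambda(\Lik_\beta(\tau|0)-\Lik_\beta(\tau|x))$ and $d^2=\lambda\mathsf H^2$. Then $W$ is concave, $d$ is a metric, and $d^2$ is convex in each argument. For all $x\in K$ and some absolute $C_2\ge1$,
\[
\E e^{W(x)}\le e^{-d^2(x,0)/2},\qquad\E e^{-W(x/2)}\le e^{C_2d^2(x,0)},\qquad d^2(x,0)\ge c\,\frac{x^T\Gamma x}{\Rmax}.
\]
Fix $\varrho>0$. Let $m$ be the uniform distribution, within its affine hull, on the bounded convex set $K_\varrho=\{x\in K:d(x,0)\le\varrho\}$. By Markov's inequality, with probability at least $1-2e^{-\zeta}$,
\[
\int e^{W(x)+d^2(x,0)/2}\,dm\le e^\zeta,\qquad\int e^{-W(x/2)}\,dm\le e^{C_2\varrho^2+\zeta}.
\]
On this event, suppose that $W(\widehat x)\ge0$ and $d(\widehat x,0)\ge\varrho$. Some $x_0$ on the segment $[0,\widehat x]$ then has $d(x_0,0)=\varrho$ and $W(x_0)\ge0$. Put $\varepsilon=1/(16C_2)$. The map $x\mapsto x'=(1-\varepsilon)x_0+\varepsilon x/2$ sends $K_\varrho$ into itself. It satisfies $W(x')\ge\varepsilon W(x/2)$ and $d^2(x',x_0)\le4\varepsilon\varrho^2$, so $d(x',0)\ge\varrho/2$. A change of variables and Jensen's inequality give
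\[
e^\zeta\ge(\varepsilon/2)^Ne^{\varrho^2/8}\int e^{\varepsilon W(x/2)}\,dm\ge(\varepsilon/2)^Ne^{\varrho^2/16-\zeta}.
\]
This is impossible when $\varrho^2=C(N+\zeta)$ with $C$ large. Hence $\widehat x^T\Gamma\widehat x\le C\Rmax(N+\zeta)$, and the theorem follows.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

It suffices to build one model in which $|u^T\I^{1/2}(\widehat x-\bar x)|$ is large for a fixed $u$. Indeed, let $O$ be an orthogonal matrix taking $u$ to a bottom eigenvector of $\I_0$, and replace $\gamma$ by $\I_0^{1/2}O\I^{-1/2}\gamma$. The leverage and the fitted intensity are unchanged, and the Fisher information becomes $\I_0$. The error along that eigenvector is $u^T\I^{1/2}(\widehat x-\bar x)/\sqrt{\sigma(\I_0)}$. In both parts we take $\bar x=0$ and $g\equiv n$.

\paragraph{Part (a).}
Let $n=4/h$ and $\omega=1/(16n^2)$. Give each $\gamma_j$ two intervals of its own: it equals $1$ on one of length $\frac12$, and $2$ on one of length $\frac18$. On one further interval of length $1$, every $\gamma_j$ equals $-\omega$. Elsewhere $\gamma_j=0$. Then $\I=(I+\omega^2\mathbf 1\mathbf 1^T)/n$, and the leverage is at most $4/n=h$.

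Write the two counts of block $j$ as $\frac n2(1+A_j)$ and $\frac n8(1+2A_j')$. The variables $A_j$ and $A_j'$ are independent and centered. Both have variance $2/n$, and their third moments are $4/n^2$ and $8/n^2$ respectively.

With probability at least $1-CNe^{-cn}\ge3/4$, all $|A_j|$ and $|A_j'|$ are at most $1/20$, and the count $Y_0$ in the common interval is positive. Every bin is then occupied, so $\Lik$ has a unique minimizer $\widehat x=n\widehat\theta$, which lies in the interior of $\mathcal R$. If $R_0>0$ is the fitted intensity on the common interval, stationarity reads
\[
s_j(\widehat\theta_j)=\omega(Y_0/R_0-1)\ge-\omega,\qquad s_j(\theta)=\frac{A_j-\theta}{2(1+\theta)}+\frac{A_j'-\theta}{2(1+2\theta)}.
\]
The function $s_j$ is decreasing on $(-\frac12,\infty)$, has slope at most $-\frac12$ on $[-\frac1{10},\frac1{10}]$, and has a root $\theta_j$ between $A_j$ and $A_j'$. Therefore
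\begin{equation}\label{eq:shift}
\widehat\theta_j\le\theta_j+2\omega.
\end{equation}

Set $\theta_j=0$ when $\max(|A_j|,|A_j'|)>1/20$. The $\theta_j$ are then i.i.d., with variance $O(1/n)$. With $X=(A_j+A_j')/2$ and $Y=(A_j-A_j')/2$, the equation $s_j(\theta)=0$ becomes $\theta=X+Y\theta/(2+3\theta)$. Iterating it gives
\[
\theta_j=X+\tfrac12XY-\tfrac34X^2Y+\tfrac14XY^2+\tfrac98X^3Y-\tfrac98X^2Y^2+\tfrac18XY^3+O(|X|^5+|Y|^5).
\]
We have $\E X=\E XY=0$ and
\[
\E X^2Y=-\frac1{2n^2},\qquad\E XY^2=\frac3{2n^2},\qquad\E X^2Y^2=\frac1{n^2}+O(n^{-3}),
\]
while $\E X^3Y$ and $\E XY^3$ are $O(n^{-3})$. Hence
\[
\E\theta_j=-\frac3{8n^2}+O(n^{-5/2}).
\]
Since $N/n^3$ is large, Chebyshev's inequality gives $\sum_j\theta_j\le-N/(4n^2)$ with probability at least $3/4$. By~\eqref{eq:shift}, we then have $\mathbf 1^T\widehat x\le-N/(8n)$ with probability at least $1/2$. Finally $\mathbf 1^T\I^{-1}\mathbf 1=nN/(1+\omega^2N)$, so
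\[
\frac{|\mathbf 1^T\widehat x|}{\sqrt{\mathbf 1^T\I^{-1}\mathbf 1}}\ge\frac18\sqrt{\frac N{n^3}}\sqrt{1+\omega^2N}\ge cB_{N,h}.
\]
This is the required bound, with $u$ proportional to $\I^{-1/2}\mathbf 1$.

\paragraph{Part (b).}
Take $N$ unit intervals, with $\gamma$ equal to the $j$th coordinate vector on the $j$th. Add a region of volume $n^{-3}$ on which $\gamma$ takes all the values $8\sqrt{n/N}\,(2u-e)$ with $|e|\le1$. For $n\ge N$ the leverage is at most $576/N$, and $n\I\to I$ as $n\to\infty$ with $N$ fixed. In terms of $z=x/\sqrt n$, nonnegativity on the added region means that $z$ lies in the convex set
\[
K=\{z:|z|\le\sqrt N/8+2u^Tz\}.
\]
The added region contains no event with probability tending to one. The convex function $\Lik(\tau|\sqrt nz)-\Lik(\tau|0)$ thus converges in law, uniformly on compact sets, to $|z|^2/2-W^Tz$ with $W$ standard normal. So $\widehat x/\sqrt n$ converges in law to the projection $P$ of $W$ onto $K$.

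The set $K$ contains the cone of half-angle $\pi/3$ about $u$. If $u^TW\ge0$, it follows that $|W-P|\le|W|/2$, and so $2u^TP\ge|W|/2-\sqrt N/8$. Also $|P|\le|W|$. With probability more than $1/5$, we have $u^TW\ge0$ and $\sqrt N/2\le|W|\le10\sqrt N$. In that case $u^TP\ge\sqrt N/16$ and $|P|\le10\sqrt N$. For large $n$, the first inequality gives the error bound and the second gives $R_{\widehat x}\le Cn$.

\section{Proof of Theorem~\ref{thm:wls}}\label{app:wls}

The construction uses medians of independent estimates~\cite{NY} and a weight update reminiscent of the iteration for Lewis weights~\cite{CP}. For a weight function $W$ bounded away from zero, put $\I_W=\int\gamma\gamma^T/W$. Given events $\tau'$ of intensity $pR$, the weighted fit
\[
\I_W^{-1}\Big(\frac1p\sum_m\frac{\gamma(\tau_m')}{W(\tau_m')}-\int\frac{g\gamma}W\,dt\Big)
\]
has mean $\bar x$ and covariance $p^{-1}\I_W^{-1}\big(\int\gamma\gamma^TR/W^2\big)\I_W^{-1}$.

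Choose an integer $j_0\ge1$ with $4^{j_0}\ge\Rmax/\Rmin$, and start from $W_{j_0}\equiv\Rmax$. Put
\[
k_j=\lceil C(j+\zeta+\log(N/\varepsilon))\rceil,\qquad p_j=\varepsilon2^{-j}/k_j.
\]
Randomly split the events into independent processes: $k_j$ of intensity $p_jR$ for each $1\le j\le j_0$, and one of intensity $(1-\varepsilon)R$. In round $j=j_0,\dots,1$, compute $k_j$ fits with weight $W_j$, and let $m_j(t)$ be a median of their intensities at $t$. Then set
\[
s_j=4\big(\gamma^T\I_{W_j}^{-1}\gamma/p_j\big)^{1/2},\qquad W_{j-1}=\max(W_j/4,\ m_j+s_j).
\]
The estimator $\widetilde x$ is the fit to the last process with weight $W_0$.

Let $S_j=\{t:|m_j-R|>s_j\}$, and say that round $j$ \emph{succeeds} if $\int_{S_j}|\phi|^2d\Lambda\le\varepsilon128^{-j}$. We show by downward induction that, if all rounds $i>j$ succeed, then
\begin{equation}\label{eq:ind}
R\le W_j\le(1+\varepsilon)4^jR\qquad\text{outside }S=\textstyle\bigcup_{i>j}S_i.
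\end{equation}
This holds for $j=j_0$. Assume it at $j$ and at all earlier rounds. Since $\int_S\gamma\gamma^T/R\preceq\varepsilon\I$,
\begin{equation}\label{eq:w1}
\I_{W_j}^{-1}\preceq\frac{1+\varepsilon}{1-\varepsilon}\,4^j\,\I^{-1}.
\end{equation}
For $t\in S$, let $i$ be the largest index with $t\in S_i$. Then $W_i(t)\ge R(t)$, so $W_j(t)\ge4^{-i}R(t)$. Hence
\begin{equation}\label{eq:w2}
\int\frac{\gamma\gamma^TR}{W_j^2}\,dt\preceq\I_{W_j}+\sum_{i>j}\varepsilon8^{-i}\,\I\preceq(1+2\varepsilon)\I_{W_j}.
\end{equation}
For $j\ge1$, \eqref{eq:w1} and the hypothesis on $h$ give
\[
2s_j\le CR\,(8^jhk_j/\varepsilon)^{1/2}\le\varepsilon4^{j-1}R.
\]
Outside $S_j$ we have $R\le m_j+s_j\le R+2s_j$, so~\eqref{eq:ind} holds at $j-1$.

Given successful earlier rounds, \eqref{eq:w2} shows that each fitted intensity in round $j$ has variance at most $s_j(t)^2/8$ at $t$. The inequalities of Chebyshev and Hoeffding then give $\Pb(t\in S_j)\le e^{-k_j/4}$. By Markov's inequality, round $j$ fails with conditional probability at most
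\[
N128^je^{-k_j/4}/\varepsilon\le2^{-j}e^{-\zeta}.
\]
So all rounds succeed with probability at least $1-e^{-\zeta}$. The last process is independent of all these rounds. By~\eqref{eq:w1} and~\eqref{eq:w2} at $j=0$, conditionally on their success $\widetilde x$ has mean $\bar x$ and covariance at most $(1+C\varepsilon)\I^{-1}$.

\end{document}
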